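\documentclass[11pt]{article}

\usepackage[sort,numbers]{natbib}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\E}{E}
\newcommand{\eps}{\varepsilon}
\newcommand{\bS}{\bar\Sigma}
\newcommand{\zz}{\mathfrak z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\rmax}{r_{\max}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Eigenvalues of high-dimensional realized covariance matrices under general stochastic volatility and application to weak factor models}
\author{Claude}
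\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We find the exact first-order asymptotics of the leading eigenvalues of the realized covariance matrix when the dimension is proportional to the sample size. The spot covariance matrices may be random, need not commute, and may depend on all the driving Wiener processes. The answer is a variational formula with a correction for drift and leverage. The correction is needed: leverage alone can create any number of spurious factors among independent assets. We then solve the inverse problem. From one discretely observed path we consistently estimate the spectral distribution of the quadratic covariation matrix, each of its leading eigenvalues above an explicit bounded threshold, and the number of such eigenvalues. For white idiosyncratic noise the threshold is that of Baik, Ben Arous and P\'ech\'e. We also show that consistent estimation is impossible if the feedback from prices to volatility is left unrestricted.
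\end{abstract}

\section{Introduction}\label{sec:intro}

Let $Z=(Z_t)_{t\in[0,1]}$ be a $d$-dimensional It\^o semimartingale on a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),P)$, with spot covariance matrix $\Sigma_t$. This paper studies the eigenvalues of
\[
[Z,Z]^n_1=\sum_{i=1}^n(Z_{i/n}-Z_{(i-1)/n})(Z_{i/n}-Z_{(i-1)/n})^\top
\]
when $d$ may be of the same order as $n$. We ask where they lie, and whether the eigenvalues of $[Z,Z]_1$ can be recovered from the observations. Both questions arise in principal component analysis of the factor model
\begin{equation}\label{eq:factor}
Y_t=\beta F_t+Z_t
\end{equation}
for high-frequency log-prices \cite{AX17,Pe19}. Taking the Bai--Yin law as a benchmark, Koike \cite{Ko23} proved that $\|[Z,Z]^n_1\|$ is of order at most $1+d/n$, up to logarithms if there are jumps. This allowed Koike to count the factors whose strength grows like a power of $d$. Factors of bounded strength are out of reach of such order bounds. For i.i.d.\ data they are well understood: the edge of the spectrum and the outliers are known exactly \cite{BBP05,BS06}, the bias of the outliers can be removed \cite{Me08,BD12}, and the detection threshold is known \cite{OMH13}. Our aim is a theory of this precision for stochastic volatility models.

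The spectral theory of realized covariance matrices was initiated by Zheng and Li \cite{ZL11}. They showed that the limiting spectral distribution depends on the whole path of $\Sigma_t$, and not just on its integral. They asked how it does so in general, and whether the spectrum of $[Z,Z]_1$ can be estimated without sparsity. They answered both questions when $\Sigma_t$ is a scalar process times a fixed matrix, with the scalar depending on $o(d)$ of the Wiener processes. Work on noisy observations and on spiked eigenvalues \cite{XZ18,SYL19} builds on the same product form. Heinrich and Podolskij \cite{HP14} computed the limiting moments for a piecewise constant volatility independent of the Wiener process, and noted that the known inversion methods fail there. Liu et al.\ \cite{LLLZ25} treat the spot covariance over a shrinking window. To our knowledge, no earlier result locates the leading eigenvalues of $[Z,Z]^n_1$, or recovers the bounded eigenvalues of $[Z,Z]_1$, even in the basic case of correlated assets that each have their own volatility with a leverage effect.

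We obtain the following results under one structural assumption, which says that the coefficients can be approximated from the Wiener process sampled on a coarser grid.
\begin{enumerate}[label=(\arabic*)]
\item Each leading eigenvalue of $[Z,Z]^n_1$ is given, up to $o_p(1)$, by a variational formula (Theorem \ref{thm:main}).
\item Leverage does not affect the bulk of the spectrum, but it can create outliers, even for i.i.d.\ assets (Theorem \ref{thm:spurious}). Centering the returns locally removes them.
\item In the model \eqref{eq:factor}, with factors of arbitrary strengths, we construct an estimator that is consistent for $\lambda_k([Y,Y]_1)\vee\lambda_*$, where $\lambda_*$ is explicit and bounded (Theorem \ref{thm:est}). It yields the number of eigenvalues above $\lambda_*$. The spectral distribution of $[Y,Y]_1$ can also be estimated (Theorem \ref{thm:esd}).
\item Without the structural assumption, no estimator of $\lambda_1([Y,Y]_1)$ is consistent at any bounded factor strength (Proposition \ref{prop:impossible}).
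\end{enumerate}

There are two obstacles. First, under leverage the returns are not Gaussian given the volatility. We split them into local means and fluctuations around these means. The fluctuations are conditionally Gaussian. The means form a matrix of small rank but non-negligible norm, which we keep in the formula. Second, an outlier of the realized covariance matrix corresponds to an eigenvalue of $\int_0^1p_t\,d[Y,Y]_t$, where the weight $p$ solves a nonlinear equation involving the unknown $\Sigma_t$. If $\Sigma_t$ has no product form, no scalar correction leads from this matrix to $[Y,Y]_1$. We show that $p$ can be read off from the data, and we reweight the returns until it becomes constant.

We need $d=O(n)$, and we treat only jumps of finite variation, by truncation. In these two respects the order bounds of \cite{Ko23} are more general than our results.

Section \ref{sec:main} states the eigenvalue asymptotics and Section \ref{sec:factor} the statistical results. Section \ref{sec:proof} contains the proofs, except for two auxiliary ones given in the Appendix.

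\paragraph{Notation}
We use $|\cdot|$ and $|\cdot|_\infty$ for the Euclidean and maximum norms of vectors, and $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms of matrices. The $k$-th largest eigenvalue of a symmetric matrix $A$ is $\lambda_k(A)$, and $\preceq$ is the positive semidefinite order. A scalar also stands for the corresponding constant vector or multiple of the identity. For a process $V$, $\Delta^nV$ is the matrix with columns $\Delta^n_iV=V_{i/n}-V_{(i-1)/n}$, $i=1,\dots,n$. We abbreviate ``with probability approaching one'' to w.p.a.1.

\section{Eigenvalues of high-dimensional realized covariance matrices}\label{sec:main}

Let
\begin{equation}\label{eq:ito}
Z_t=Z_0+\int_0^tb_sds+\int_0^t\sigma_sdW_s,\qquad\Sigma_t=\sigma_t\sigma_t^\top,
\end{equation}
where $W$ is a standard Wiener process of any finite dimension and $b,\sigma$ are progressively measurable. Jumps are added in Proposition \ref{prop:jump}. All objects may depend on $n$, and $d\to\infty$. We group the observations into $m$ blocks of length $h$:
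\[
n=mh,\qquad h\to\infty,\qquad I_l=\bigl((l-1)/m,\,l/m\bigr],\quad l=1,\dots,m.
\]
Let $W^{(m)}$ be the piecewise linear interpolation of $(W_{l/m})_{l=0}^m$. We make two assumptions.
\begin{enumerate}[label={\normalfont[B]}]
\item\label{ass:B} For a constant $\Lambda\geq1$ we have $d\leq\Lambda n$, $|b_t|_\infty^2\leq\Lambda$ and $\|\sigma_t\|^2\leq\Lambda$.
\end{enumerate}
\begin{enumerate}[label={\normalfont[C]}]
\item\label{ass:C} There are $\mathcal F_{(l-1)/m}$-measurable $\bar b_l,\bar\sigma_l$ obeying the bounds in \ref{ass:B} such that
\[
\max_{l\leq m}\sup_{t\in I_l}\bigl(|b_t-\bar b_l|_\infty+\|\sigma_t-\bar\sigma_l\|\bigr)=o_p(1),
\]
and the $\sigma$-field $\cG$ generated by $(\bar b_l,\bar\sigma_l,W_{l/m})_{l\leq m}$ is independent of $W-W^{(m)}$.
\end{enumerate}
Assumption \ref{ass:C} places no restriction on the eigenvectors of $\Sigma_t$ or on the strength of the leverage effect. It holds whenever an Euler scheme converges uniformly. The next proposition verifies it for interacting diffusive or rough volatility models with polynomially many state variables.

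\begin{proposition}\label{prop:sde}
Let $V$ be the continuous adapted solution, of dimension at most $n^\Lambda$, of
\[
V^j_t=V^j_0+\int_0^t(t-s)^{H_j-1/2}\{\alpha_j(V_s)ds+\varsigma_j(V_s)^\top dW_s\},\qquad H_j\in[1/\Lambda,1/2].
\]
Assume that $|V_0^j|+|\alpha_j(0)|+|\varsigma_j(0)|\leq\Lambda$ and
\[
|\alpha_j(x)-\alpha_j(x')|+|\varsigma_j(x)-\varsigma_j(x')|\leq\sum_{j'}L_{jj'}|x^{j'}-x'^{j'}|,\qquad L_{jj'}\geq0,\quad\sum_{j'}L_{jj'}\leq\Lambda.
\]
Let $b_t=b(t,V_t)$ and $\sigma_t=\sigma(t,V_t)$. Assume that these two functions obey the bounds in \ref{ass:B} and are uniformly continuous, uniformly in $n$, from the norm $|t|+|x|_\infty$ to $|\cdot|_\infty$ and $\|\cdot\|$, respectively. Then \ref{ass:C} holds whenever $m\geq n^{1/\Lambda}$.
\end{proposition}

For a symmetric $d\times d$ matrix $B$, define
\begin{equation}\label{eq:z}
\zz_k(B):=\inf_Q\ \lambda_k\left(Q^{-1}+\int_0^1\frac{\Sigma_t}{1-n^{-1}\tr(\Sigma_tQ)}\,dt+B\right),
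\end{equation}
where $Q$ ranges over the positive definite matrices with $\sup_{t\in(0,1]}n^{-1}\tr(\Sigma_tQ)<1$.

\begin{theorem}\label{thm:main}
Assume \ref{ass:B} and \ref{ass:C}, and set $B=h^{-1}[Z,Z]^m_1$. For every fixed $k$,
\[
\lambda_k\bigl([Z,Z]^n_1\bigr)=\zz_k(B)+o_p(1)\qquad\text{and}\qquad
\lambda_k\bigl([Z,Z]^n_1-B\bigr)=\zz_k(0)+o_p(1).
\]
\end{theorem}

The matrix $[Z,Z]^n_1-B$ is the realized covariance matrix of the returns after their block means are subtracted. So the drift and the dependence between $\sigma$ and $W$ act only through $B$, which has rank at most $m=o(n)$.

\begin{rmk}[Special cases]
Let $d/n\to y$. If $\Sigma_t=I$, then $\zz_1(0)\to\inf_{0<x<1/y}\{1/x+1/(1-yx)\}=(1+\sqrt y)^2$, the Bai--Yin limit. If $\Sigma_t=I+\theta vv^\top$ with $|v|=1$ and $\theta>\sqrt y$, the limit is the outlier $(1+\theta)(1+y/\theta)$ of \cite{BBP05,BS06}. For $k=1$ and non-random step functions $\Sigma_t$, \eqref{eq:z} is the Lehner-type formula \cite{Le99} of Parmaks\i z and van Handel \cite{PvH25} for the edge of a free operator. That edge governs the corresponding Gaussian matrix by \cite{BBvH23,BCSvH24}. We give a direct proof for all $k$, whose ingredients are needed again in Section \ref{sec:factor}.
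\end{rmk}

One might expect $B$ to be irrelevant for martingales. This is false.

\begin{theorem}\label{thm:spurious}
Fix $y>0$ and $q\in\mathbb N$. There are $m\in\mathbb N$, $z_0,\gamma>0$ and a scalar martingale of the form \eqref{eq:ito}, with volatility bounded away from $0$ and $\infty$, that have the following property. Let $Z$ consist of $d$ independent copies of this martingale, and let $d/n\to y$ along multiples $n$ of $m$. Then \ref{ass:B} and \ref{ass:C} hold and, w.p.a.1,
\[
\lambda_q([Z,Z]^n_1)\geq z_0+\gamma,\qquad\lambda_{q+1}([Z,Z]^n_1)\leq z_0,\qquad\lambda_1([Z',Z']^n_1)\leq z_0.
\]
Here $Z'=\int\sigma\,dW'$, and $W'$ is a Wiener process independent of $W$.
\end{theorem}

In this example $[Z,Z]_1=[Z',Z']_1$ is diagonal and has no isolated eigenvalue. Nevertheless, the eigenvalue gap rule of \cite{On10} with any threshold below $\gamma$ reports at least $q$ factors. Theorem \ref{thm:main}, applied to $Z'$ and then to $Z$, shows that these outliers disappear once the block means are subtracted. The mechanism resembles the one behind the outliers of spectral methods in phase retrieval \cite{LL20}.

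\begin{rmk}[The bulk]
The proof of Theorem \ref{thm:esd} shows that $\Delta^nZ$ is within Frobenius distance $o_p(\sqrt d)$ of a matrix whose columns are, given $\cG$, independent $N(0,\bar\sigma_l\bar\sigma_l^\top/n)$ vectors. By the Hoffman--Wielandt inequality, the spectral distribution of $[Z,Z]^n_1$ is therefore asymptotically that of a Gaussian model without leverage, for which a deterministic equivalent is given in \cite{WCDS12}.
\end{rmk}

\section{Estimation of the spectrum and the number of factors from high-frequency data}\label{sec:factor}

We now observe $(Y_{i/n})_{i=0}^n$ from the model \eqref{eq:factor}, and $\Sigma_t$ remains the spot covariance matrix of $Z$.
\begin{enumerate}[label={\normalfont[A]}]
\item\label{ass:A} The matrix $\beta$ is a non-random $d\times r$ matrix, where $0\leq r\leq\rmax$ and $\rmax$ is fixed and known. The stacked process $(F,Z)$ has the form \eqref{eq:ito} and satisfies \ref{ass:B} and \ref{ass:C}. Moreover, $[F,F]_1\succeq1/\Lambda$ w.p.a.1.
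\end{enumerate}
Nothing is assumed about the size of $\beta$, so pervasive and bounded factors may coexist. Factors of bounded strength with time-varying loadings can be included in $Z$.

For a symmetric matrix $H$ with ordered orthonormal eigenvectors $u_1,\dots,u_d$ (ties are broken arbitrarily) and $z>\lambda_k(H)$, set
\[
G_k(z,H)=\sum_{j\geq k}\frac{u_ju_j^\top}{z-\lambda_j(H)}.
\]
Define the centered block covariances and their weighted sum by
\[
R_l=\sum_{i:\,i/n\in I_l}\Delta^n_iY(\Delta^n_iY)^\top-\frac1h\Delta^m_lY(\Delta^m_lY)^\top,\qquad R(a)=\sum_{l=1}^ma_lR_l.
\]
Fix $k$ and a tuning parameter $\eta\in(0,1)$. Call $(a,z)$ \emph{admissible} if $a\in[\eta,1]^m$ and $z\geq(1+\eta)\lambda_k(R(a))+\eta$. Our estimator is
\begin{equation}\label{eq:est}
\hat\lambda_k:=\inf_{(a,z)\text{ admissible}}\ \frac{z}{\min_l\hat p_l(a,z)},\qquad
\hat p_l(a,z):=a_l+\frac{a_l^2}{h}\tr\bigl(R_l\,G_k(z,R(a))\bigr).
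\end{equation}
The vector $\hat p$ estimates the weight $p$ mentioned in the introduction. For $m=1$, \eqref{eq:est} is a regularized version of the bias correction for i.i.d.\ data in \cite{Me08,BD12}.

To describe the limit, set $s=\rmax+1$ and, for $z>\lambda_s([Y,Y]_1)$,
\[
\rho(z):=\sup_{\int_0^1f_t^2dt\leq1}\ \frac1n\tr\left[\left(G_s(z,[Y,Y]_1)\int_0^1f_t\Sigma_tdt\right)^2\right].
\]
The threshold is $\lambda_*:=\inf\{z>\lambda_s([Y,Y]_1):\rho(z)\leq1\}$. Since $\lambda_s([Y,Y]_1)\leq\|[Z,Z]_1\|$, the Schwarz inequality gives
\begin{equation}\label{eq:thr}
\lambda_*\leq\|[Z,Z]_1\|+\left(\frac1n\int_0^1\|\Sigma_t\|_F^2dt\right)^{1/2}\leq\Lambda\bigl(1+\sqrt{d/n}\bigr).
\end{equation}

\begin{theorem}\label{thm:est}
Assume \ref{ass:A}. For every $\eps>0$ there is $\eta_0>0$, depending only on $\eps$, $\Lambda$ and $\rmax$, such that for every fixed $\eta\in(0,\eta_0]$, w.p.a.1,
\[
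\bigl|\hat\lambda_k-\bigl(\lambda_k([Y,Y]_1)\vee\lambda_*\bigr)\bigr|\leq\eps\bigl\{1+\lambda_k([Y,Y]_1)\bigr\},\qquad k=1,\dots,\rmax+1.
\]
\end{theorem}

By a diagonal argument, $\eps$ can be replaced with $o_p(1)$ if $\eta\to0$ slowly enough. The estimator does not require a model for the volatility. Also, $\hat\lambda_{\rmax+1}$ estimates the threshold itself, so the eigenvalues above it can be counted in the spirit of \cite{On10}. The following is immediate from Theorem \ref{thm:est} and \eqref{eq:thr}.

\begin{corollary}\label{cor:number}
Assume \ref{ass:A}, fix $\gamma>0$, and let $\hat r=\#\{k\leq\rmax:\hat\lambda_k>\hat\lambda_{\rmax+1}+\gamma\}$. Suppose that, w.p.a.1, exactly $r_*$ eigenvalues of $[Y,Y]_1$ exceed $\lambda_*+2\gamma$ and the others are at most $\lambda_*+\gamma/2$. Then $P(\hat r=r_*)\to1$ for every sufficiently small fixed $\eta$.
\end{corollary}

\begin{rmk}[Sharpness of the threshold]
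If $(F,Z)$ is a standard Wiener process and $d/n\to y>0$, then $\lambda_*\to1+\sqrt y$. A single factor with a uniformly distributed direction and $\lambda_1([Y,Y]_1)$ fixed below this value cannot be detected consistently \cite{OMH13}. So the threshold cannot be lowered in general. We do not claim that it is optimal for every volatility path, and we do not study the numerical minimization in \eqref{eq:est}.
\end{rmk}

We turn to the bulk of the spectrum. For $q\in\mathbb N$ and $\iota=1,\dots,q$, let $H_{q,\iota}$ be the matrix
\[
q\sum_{i\equiv\iota\ (\mathrm{mod}\ q)}\Delta^n_iY(\Delta^n_iY)^\top
\]
with its $\rmax$ largest eigenvalues set to zero. Put $\hat M_q=d^{-1}\tr(H_{q,1}\cdots H_{q,q})$. As in the method of Kong and Valiant \cite{KV17} for i.i.d.\ data, no observation is used twice in the product. The interleaving ensures that each factor sees the entire volatility path. Let $\hat\nu$ be a probability measure on $[0,\infty)$ that minimizes $\sum_q2^{-q}(|\int x^q\nu(dx)-\hat M_q|\wedge1)$ to within $1/n$.

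\begin{theorem}\label{thm:esd}
Assume \ref{ass:A}. Then $\hat M_q=d^{-1}\tr\{([Z,Z]_1)^q\}+o_p(1)$ for every $q$, and the L\'evy distance between $\hat\nu$ and the spectral distribution of $[Y,Y]_1$ is $o_p(1)$.
\end{theorem}

The order bounds of \cite{Ko23} need no condition like \ref{ass:C}. For consistent estimation, some such condition is unavoidable.

\begin{proposition}\label{prop:impossible}
Let $\theta>0$ and let $d=n$ be even. There are $\eps>0$ and martingales $Z,Z'$ satisfying \ref{ass:B} such that $\Delta^nZ$ and $\Delta^nZ'$ have the same law, while $\lambda_1([Z,Z]_1)=1+\theta$ and $\lambda_1([Z',Z']_1)\leq1+\theta-\eps$ w.p.a.1.
\end{proposition}

Finally, we allow idiosyncratic jumps of possibly infinite activity. Let $\mu$ be a Poisson random measure with intensity $dt\otimes\lambda(dx)$, and let $J_t=\int_0^t\int\delta(u,x)\mu(du,dx)$ for a predictable $\mathbb R^d$-valued function $\delta$.

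\begin{proposition}\label{prop:jump}
Assume \ref{ass:A} and that the entries of $\beta$ are bounded. Suppose that $|\delta_j(\omega,t,x)|\wedge1\leq\gamma_j(x)$, where
\[
\max_j\int\gamma_j^\alpha d\lambda\leq\Lambda\qquad\text{and}\qquad\sup_x\sum_j\gamma_j(x)^\alpha\leq\Lambda
\]
for a fixed $\alpha\in(0,1)$. Fix $\varpi\in(0,1/2)$, and let $\Delta'$ be $\Delta^n(Y+J)$ with the entries of modulus above $n^{-\varpi}$ set to zero. Then $\|\Delta'-\Delta^nY\|=o_p(1)$. Theorems \ref{thm:main}, \ref{thm:est}, \ref{thm:esd} and Corollary \ref{cor:number} remain valid when all realized quantities are computed from $\Delta'$ (with $r=0$ in Theorem \ref{thm:main}).
\end{proposition}

\section{Proofs}\label{sec:proof}

We use the following conventions.
\begin{itemize}
\item The positive constants $C$ and $c$ may change from line to line. They depend on fixed parameters such as $\Lambda,K,k,\eps$, but never on $n$. ``Bounded'' means bounded by such a constant.
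\item For matrices, $O(\cdot)$ and $o(\cdot)$ refer to the spectral norm. All estimates are uniform in $l$ and in non-random data obeying the stated bounds.
\item An event holds \emph{with overwhelming probability} (w.o.p.) if its probability is at least $1-e^{-cn}$ for large $n$. We write $\xi=o_*(1)$ if, for every $\eps>0$, $|\xi|\leq\eps$ w.o.p.
\end{itemize}
We use Gaussian concentration, the Gaussian Poincar\'e inequality and the Sudakov--Fernique inequality freely; see \cite{BLM13}.

\subsection{Proofs for Section \ref{sec:main}}

\subsubsection{Reduction to a Gaussian matrix}

Define $\bar Z$ by \eqref{eq:ito} with the coefficients $\bar b_l,\bar\sigma_l$ on $I_l$, and set $\bS_l=\bar\sigma_l\bar\sigma_l^\top$. Let $\mathsf O$ be an $h\times(h-1)$ matrix whose columns are an orthonormal basis of the vectors with zero sum. Put
\[
X=(X_1,\dots,X_m)=\Delta^n\bar Z\,(I_m\otimes\mathsf O),\qquad X_l\in\mathbb R^{d\times(h-1)},
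\]
where $I_m\otimes\mathsf O$ is block diagonal with $m$ copies of $\mathsf O$. Then $X_lX_l^\top$ is the centered realized covariance matrix of $\bar Z$ on the $l$-th block.

\begin{lemma}\label{lem:reduce}
Under \ref{ass:B} and \ref{ass:C}, $\|\Delta^n\bar Z\|\leq C$ w.p.a.1 and $\|\Delta^nZ-\Delta^n\bar Z\|=o_p(1)$. Given $\cG$, the columns of $X$ are independent, and those of $X_l$ have law $N(0,\bS_l/n)$.
\end{lemma}

\begin{proof}
By \cite[Theorem 2.1]{Ko23}, a process $U$ of the form \eqref{eq:ito} with $|b_t|_\infty\leq1$ and $\|\sigma_t\|\leq1$ satisfies
\[
\|[U,U]^n_1-[U,U]_1\|\leq C\bigl\{(d+u)/n+\sqrt{(d+u)/n}\bigr\}
\]
with probability at least $1-2e^{-u}$. Taking $u=n$ gives $\|\Delta^nU\|\leq C$ w.o.p. The first claim follows by scaling. For the second, take
\[
U=\eps^{-1}\int1\{|b-\bar b|_\infty+\|\sigma-\bar\sigma\|\leq\eps\}\,d(Z-\bar Z),
\]
which equals $\eps^{-1}(Z-\bar Z)$ w.p.a.1. Finally, $X_l$ is $\bar\sigma_l$ times the $l$-th block of $\Delta^nW(I_m\otimes\mathsf O)$. The latter matrix has i.i.d.\ $N(0,1/n)$ entries and is a function of $W-W^{(m)}$.
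\end{proof}

\subsubsection{The Gaussian model}\label{sec:gauss}

Here $\bS_1,\dots,\bS_m$ are non-random positive semidefinite matrices with $\|\bS_l\|\leq K$, we have $d\leq Kn$ with $K\geq1$, and $X$ has the Gaussian law in Lemma \ref{lem:reduce}. For $p\in\mathbb R^m$ we write
\[
S_l=X_lX_l^\top,\quad S(p)=\sum_lp_lS_l,\quad S=S(1),\quad\bS(p)=\frac1m\sum_lp_l\bS_l,\quad\psi_l(Q)=\frac1n\tr(\bS_lQ).
\]
As in the proof of Lemma \ref{lem:reduce}, $\|X\|\leq C_0$ w.o.p.\ for a constant $C_0$. The matrix $X$ is a $\sqrt{K/n}$-Lipschitz image of a standard Gaussian vector. So a function of $X$ that is $C$-Lipschitz for the spectral norm equals its mean up to $o_*(1)$. By Lipschitz extension, a function that is $C$-Lipschitz only on $\{\|X\|\leq C_0\}$ equals its median up to $o_*(1)$.

\begin{lemma}\label{lem:regular}
Let $\sup_t\|\Sigma_t\|\leq K$, $\|B\|\leq K$ and $\eps\in(0,1)$. For large $n$, the infimum \eqref{eq:z} is attained to within $2\eps$ by a $Q$ with $\|Q\|\leq1/\eps$ and $\sup_tn^{-1}\tr(\Sigma_tQ)\leq1-c$. Consequently, changing $\Sigma_t$ and $B$ by $o(1)$, uniformly in $t$, changes $\zz_k(B)$ by $o(1)$.
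\end{lemma}

\begin{proof}
The choice $Q=1/(2K^2)$ gives $\zz_k(B)\leq C$. Hence any $Q_1$ attaining the infimum to within $\eps$ has $\lambda_k(Q_1^{-1})\leq C$. Set $Q=(Q_1^{-1}+\eps)^{-1}$. Since $Q\preceq Q_1$, replacing $Q_1$ by $Q$ increases the objective by at most $\eps$. On the span of all but $k-1$ eigenvectors we have $Q\preceq\frac{C}{C+\eps}Q_1$. Thus $n^{-1}\tr(\Sigma_tQ)\leq C/(C+\eps)+O(1/n)$. For such a $Q$, the matrix in \eqref{eq:z} changes by $o(1)$ under the stated perturbation.
\end{proof}

The upper bound is a matrix inequality. Its proof applies Gordon's comparison \cite{Go85} block by block. Blockwise comparisons appear in \cite{ABGVH24}, and \cite{CY26} uses Gaussian comparison to derive Lehner-type bounds in another model.

\begin{lemma}\label{lem:upper}
Let $0\prec Q\preceq K$ and $\psi_l(Q)\leq1-1/K$ for all $l$. With $p_l=1/(1-\psi_l(Q))$,
\[
S\preceq Q^{-1}+\bS(p)+o_*(1).
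\]
\end{lemma}

\begin{proof}
Fix $\eps\in(0,1/(2K))$. Set $\theta_l=\psi_l(Q)+\eps$ and $N=Q^{-1}+m^{-1}\sum_l\bS_l/(1-\theta_l)$, so that $N=Q^{-1}+\bS(p)+O(\eps)$. Write $X_l=n^{-1/2}\bS_l^{1/2}\Gamma_l$ with standard Gaussian matrices $\Gamma_l$. Let $u$ range over $\{u^\top Nu\leq1\}$ and $v=(v_1,\dots,v_m)$ over the unit ball of $(\mathbb R^{h-1})^m$. Put $u_l=\bS_l^{1/2}u$, so $|u_l|\leq K$. With independent standard Gaussian $g_l\in\mathbb R^d$, $g'_l\in\mathbb R^{h-1}$ and $g''_l\in\mathbb R$, define
\[
\xi_{u,v}=\sum_l\bigl(u_l^\top\Gamma_lv_l+g''_l|u_l||v_l|\bigr),\qquad
\zeta_{u,v}=\sum_l\bigl(|v_l|\,u_l^\top g_l+|u_l|\,v_l^\top g'_l\bigr).
\]
These processes have equal variances, and
\[
\E[\xi_{u,v}\xi_{u',v'}]-\E[\zeta_{u,v}\zeta_{u',v'}]=\sum_l\bigl(|u_l||u'_l|-u_l^\top u'_l\bigr)\bigl(|v_l||v'_l|-v_l^\top v'_l\bigr)\geq0.
\]
By Jensen's inequality in $g''$ and the Sudakov--Fernique inequality,
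\[
\sqrt n\E\|N^{-1/2}X\|\leq\E\sup\xi\leq\E\sup\zeta
\leq\E\sup_u\Bigl\{\sum_l\bigl(|u_l^\top g_l|+\sqrt h|u_l|\bigr)^2\Bigr\}^{1/2}+K\sqrt m,
\]
where we used $\E(|g'_l|-\sqrt h)_+^2\leq1$. Let $\Xi$ be the $d\times m$ matrix with columns $(n\theta_l)^{-1/2}Q^{1/2}\bS_l^{1/2}g_l$. From $(x+y)^2\leq x^2/\theta_l+y^2/(1-\theta_l)$ we get
\[
\frac1n\sum_l\bigl(|u_l^\top g_l|+\sqrt h|u_l|\bigr)^2\leq\|\Xi\|^2\,u^\top Q^{-1}u+\frac1m\sum_l\frac{|u_l|^2}{1-\theta_l}\leq1\vee\|\Xi\|^2.
\]
For a unit vector $w\in\mathbb R^m$, the covariance matrix of $\Xi w$ has trace at most $1$ and norm at most $K^2/(n\eps)$. Gaussian concentration and an $\eps$-net of size $(3/\eps)^m$ therefore give
\[
\E[1\vee\|\Xi\|]\leq(1-\eps)^{-1}\{1+O(\sqrt{m/n})\}.
\]
Since $m/n\to0$ and $\|N^{-1/2}\|\leq\sqrt K$, we conclude that $\|N^{-1/2}X\|\leq1+3\eps$ w.o.p. This means $(1+3\eps)^{-2}S\preceq N$, and so $S\preceq N+6\eps C_0^2$ w.o.p.
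\end{proof}

The lower bound comes from the resolvent, through the usual Gaussian integration by parts \cite{PS11}. The resolvent need not be positive definite.

\begin{lemma}\label{lem:resolvent}
Let $N$ be symmetric with $\|N\|\leq K$. Suppose that, w.o.p., $G=(N-S)^{-1}$ exists and $\|G\|\leq K$. Then there are a non-random symmetric $Q$ and $p\in\mathbb R^m$ such that $\|Q\|$, $\|Q^{-1}\|$ and $|p|_\infty$ are bounded,
\[
p_l(1-\psi_l(Q))=1,\qquad Q^{-1}=N-\bS(p)+o(1),\qquad p_l=1+h^{-1}\tr(S_lG)+o_*(1),
\]
and $u^\top Gv=u^\top Qv+o_*(1)$ for non-random unit vectors $u,v$.
\end{lemma}

\begin{proof}
Let $\phi$ be a Lipschitz cutoff equal to $1$ on $[0,1]$ and $0$ on $[2,\infty]$, and set $\chi=\phi(\|X\|/C_0)\phi(\|G\|/K)$. Then $\chi=1$ w.o.p. The functions $\chi G$ and $\chi h^{-1}\tr(X_l^\top GX_l)$ are bounded and $C$-Lipschitz in $X$. Define $Q=\E[\chi G]$ and $p'_l=1+\E[\chi h^{-1}\tr(S_lG)]$. Concentration gives both $o_*(1)$ statements, with $p'$ in place of $p$.

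For a column $x$ of $X$ we have $\partial G/\partial x^j=G(e_jx^\top+xe_j^\top)G$. Integrating by parts in each column of $X_l$ yields
\[
\E[\chi S_lG]=\frac1n\bS_l\E\bigl[\chi\{(h-1+\tr(S_lG))G+GS_lG\}\bigr]+O(e^{-cn}).
\]
The error collects the terms with a derivative of $\chi$, which are polynomially bounded and vanish w.o.p. Since $h^{-1}\tr(S_lG)$ concentrates, $\chi GS_lG$ is bounded and $h\to\infty$, it follows that
\begin{equation}\label{eq:ibp}
m\E[\chi S_lG]=p'_l\bS_lQ+o(1).
\end{equation}
Averaging \eqref{eq:ibp} over $l$ and using $(N-S)G=I$, we obtain $(N-\bS(p'))Q=I+o(1)$. Applying $n^{-1}\tr$ to \eqref{eq:ibp}, we obtain $p'_l-1=p'_l\psi_l(Q)+o(1)$. As $p'$ is bounded, $p_l:=1/(1-\psi_l(Q))$ equals $p'_l+o(1)$. All claims follow.
\end{proof}

\begin{proposition}\label{prop:gauss}
Let $B$ be symmetric with $\|B\|\leq K$, and define $\zz_k(B)$ with $\Sigma_t=\bS_l$ on $I_l$.
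\begin{enumerate}[label={\normalfont(\alph*)}]
\item $\lambda_k(S+B)=\zz_k(B)+o_*(1)$.
\item For every $\eps>0$ there is a bounded non-random $D\succeq0$ of rank less than $k$ such that $S+B-D\preceq\zz_k(B)+2\eps$ w.o.p.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemmas \ref{lem:regular} and \ref{lem:upper} give $\lambda_k(S+B)\leq\zz_k(B)+o_*(1)$. Let $\mu_j$ be a median of $\lambda_j(S+B)$. Choose $z\in(\mu_k,\mu_k+\eps)$ at distance at least $\eps/(2k)$ from $\mu_1,\dots,\mu_k$. Then, w.o.p., $G=(z-B-S)^{-1}$ is bounded and has fewer than $k$ negative eigenvalues. Take $Q$ and $p$ from Lemma \ref{lem:resolvent} with $N=z-B$.

The eigenvalues of $Q$ are bounded away from zero. If $k$ of them were negative, $G$ would w.o.p.\ be negative definite on the span of the corresponding eigenvectors. So $Q$ has fewer than $k$ negative eigenvalues. With $|Q|=(Q^2)^{1/2}$, the matrix $D:=|Q|^{-1}-Q^{-1}\succeq0$ is thus bounded and has rank less than $k$, and $\psi_l(|Q|)=\psi_l(Q)+O(1/n)$. Also, $\tr(S_lG)\geq-C$ w.o.p., so $p_l\geq1-o(1)$ and $1-\psi_l(Q)=1/p_l\geq c$. Hence $|Q|$ is allowed in \eqref{eq:z} and in Lemma \ref{lem:upper}, and
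\begin{equation}\label{eq:deflate}
|Q|^{-1}+\frac1m\sum_l\frac{\bS_l}{1-\psi_l(|Q|)}+B=z+D+o(1).
\end{equation}
This gives $\zz_k(B)\leq\mu_k+\eps+o(1)$, which completes the proof of (a). Part (b) follows from \eqref{eq:deflate}, Lemma \ref{lem:upper} and (a).
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main}}

We have $[\bar Z,\bar Z]^n_1=XX^\top+\bar B$, where $\bar B=h^{-1}[\bar Z,\bar Z]^m_1$ is $\cG$-measurable. If $\Pi$ is the orthogonal projection onto the blockwise constant vectors of $\mathbb R^n$, then $B=\Delta^nZ\,\Pi\,(\Delta^nZ)^\top$, and likewise for $\bar B$. By Lemma \ref{lem:reduce}, $\bar B$ is bounded w.p.a.1, $B=\bar B+o_p(1)$ and $[Z,Z]^n_1=[\bar Z,\bar Z]^n_1+o_p(1)$. Apply Proposition \ref{prop:gauss}(a) conditionally on $\cG$, once with $\bar B$ and once with $0$. By \ref{ass:C} and Lemma \ref{lem:regular}, we may then replace $\bS_l$ and $\bar B$ with $\Sigma_t$ and $B$ in the variational formula.\qed

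\subsubsection{Proof of Theorem \ref{thm:spurious}}

Let $\theta,\tau>0$ be small, with $1/\tau$ an integer, and set $m=q/\tau$. Let $\xi_j\sim N(0,I_q)$ collect the standardized increments of $W^j$ over the first $q$ blocks, which cover $(0,\tau]$. Put $v_j=1+1\{|\xi_j|^2>q\}$ and $\Upsilon=\diag(v_1,\dots,v_d)$. Take $\sigma_t=I$ for $t\leq\tau$ and $\sigma_t=(\theta\Upsilon)^{1/2}$ for $t>\tau$. Then \ref{ass:B} holds, and \ref{ass:C} holds with no approximation error.

Let $A$ consist of the first $\tau n$ columns of $\Delta^nW$. We have $[Z,Z]^n_1=AA^\top+\theta H$, where, given $(A,\Upsilon)$, $H$ is a sum of $(1-\tau)n$ outer products of independent $N(0,\Upsilon/n)$ vectors. Below, the constants depend only on $y$, and all bounds hold w.p.a.1. In particular, $\|H\|\leq C$.

For $N\geq\kappa$ i.i.d.\ vectors in $\mathbb R^\kappa$ with bounded sub-Gaussian norm, the empirical second moment matrix is within $C\sqrt{\kappa/N}$ of its mean with probability at least $1-2e^{-c\kappa}$ \cite[Remark 5.40]{Ve12}. Set $U=A(A^\top A)^{-1/2}$. We apply this fact with $\kappa=\tau n$ to the rows of $A$, to the rows of $\Upsilon^{1/2}A$ and, conditionally, to $U^\top HU$:
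\[
A^\top A=y+O(\sqrt\tau),\qquad A^\top\Upsilon A=yM+O(\sqrt\tau),\qquad U^\top HU=U^\top\Upsilon U+O(\sqrt\tau).
\]
Here $M=\E[v_1ww^\top]$, and $w$ is the first row of $\sqrt nA$. The entries of $\xi_1$ are the coordinates of $w$ along $q$ orthonormal vectors. So $M$ has the eigenvalue $\hat v=\E[v_1|\xi_1|^2]/q$ with multiplicity $q$, and its other eigenvalues equal $\bar v=\E[v_1]<\hat v$.

It follows that $AA^\top=yUU^\top+O(\sqrt\tau)$ and $U^\top HU=M+O(\sqrt\tau)$. If $x_1$ lies in the range of $U$ and $x_2$ in its orthogonal complement, then $2\theta|x_1^\top Hx_2|\leq C\theta^2|x_1|^2+(y/2)|x_2|^2$. The Courant--Fischer theorem now gives, for small $\theta$,
\[
\lambda_k([Z,Z]^n_1)=y+\theta\lambda_k(M)+O(\theta^2+\sqrt\tau),\qquad k\leq q+1.
\]
For $Z'$ the same computation applies with $A$ independent of $\Upsilon$, and then $M=\bar vI$. Take $\theta$ small, $\tau\leq\theta^4$, $\gamma=\theta(\hat v-\bar v)/3$ and $z_0=y+\theta\bar v+\gamma$.\qed

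\subsection{Proofs for Section \ref{sec:factor}}

\subsubsection{Proof of Theorem \ref{thm:est}}

Write $\Theta=[Y,Y]_1$, and fix $k\leq s$ and $\eps\in(0,1)$. It suffices to prove the bound with $4\eps$ in place of $\eps$. The proof has four steps.

\medskip\noindent\textbf{Step 1}. We normalize the strong factors. Set $T=(I+\beta\beta^\top)^{-1/2}$ and write $\tilde H=THT$. The matrix $(T\beta,T)$ has orthonormal rows and differs from $(0,I)$ by a matrix of rank at most $r$. Apply Lemma \ref{lem:reduce} to $(F,Z)$ and multiply by $(T\beta,T)$. We obtain a matrix $X$ that, given $\cG$, is as in Section \ref{sec:gauss} with $\|\bS_l\|\leq\Lambda$, and
\begin{equation}\label{eq:close}
\sup_{a\in[0,1]^m}\|\tilde R(a)-S(a)\|=o_p(1),\qquad\tilde\Theta=\bS(1)+o_p(1).
\end{equation}
The $o_p(1)$ errors coming from \eqref{eq:close} and \ref{ass:C} are uniform over all the parameters used below.

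Let $H$ be $\Theta$ or $R(1)$, and let $H^F$ be the same matrix formed from $F$. The triangle inequality gives, w.p.a.1,
\[
\bigl|(u^\top Hu)^{1/2}-(u^\top\beta H^F\beta^\top u)^{1/2}\bigr|\leq C|u|\qquad\text{for all }u.
\]
Moreover, $R^F(1)=[F,F]_1+o_p(1)$ by Lemma \ref{lem:reduce} and Chebyshev's inequality. Hence, w.p.a.1,
\begin{equation}\label{eq:strong}
\lambda_k(R(1))^{1/2}=(1+o_p(1))\lambda_k(\Theta)^{1/2}+O(1),\qquad\lambda_{r+1}(R(1))\leq C,
\end{equation}
and $T^{-2}\preceq C(I+H)$. The last bound extends to $H=R(a)$ with $a\in[\eta,1]^m$, with a constant depending on $\eta$. It has two consequences for fixed $\kappa,L>0$:
\begin{align}
\lambda_k(H)+\kappa\leq z\leq L&\quad\Longrightarrow\quad\lambda_k(\tilde H-zT^2)\leq-c,\quad\|T^{-1}G_k(z,H)T^{-1}\|\leq C,\label{eq:conv1}\\
\lambda_k(\bS(1)-zT^2)\leq0,\ \ 0\leq z\leq L&\quad\Longrightarrow\quad\lambda_k(\Theta)\leq z+o_p(1).\label{eq:conv2}
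\end{align}
For \eqref{eq:conv1}, note that $|T^{-1}u|^2\leq C(1+L)|u|^2$ and $u^\top(z-H)u\geq\kappa|u|^2$ on the range of $G_k(z,H)$. For \eqref{eq:conv2}, note that $u^\top\Theta u\leq z|u|^2+o_p(1)\,u^\top(I+\Theta)u$ on a subspace of codimension $k-1$.

\medskip\noindent\textbf{Step 2}. We express $\hat p$ and $\rho$ through the Gaussian model. Write $A\simeq_\delta A'$ if $A-A'$ is the sum of a matrix of bounded rank and a matrix of norm $O(\delta)+o_p(1)$. Suppose that $Q,Q',H,H'$ are symmetric, that $Q,Q'$ are bounded, that $I-HQ$ and $I-H'Q'$ have bounded rank, and that $H\simeq_\delta H'$. Then
\begin{equation}\label{eq:nearinv}
Q\simeq_\delta Q',\quad\text{because}\quad Q-Q'=(I-Q'H')Q+Q'(H'-H)Q-Q'(I-HQ).
\end{equation}
The low-rank part of $Q-Q'$ is bounded, so it is negligible in traces divided by $h$ or $n$.

Condition on $\cG$. Let $a\in[\eta,1]^m$, and let $N$ be bounded with $N-S(a)\succeq c$ w.o.p. Apply Lemma \ref{lem:resolvent} to the covariances $a_l\bS_l$, and multiply the resulting $p_l$ by $a_l$. We get $Q$ and $p$, with $Q$, $Q^{-1}$ and $p$ bounded, such that
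\begin{equation}\label{eq:fixed}
\frac1{p_l}=\frac1{a_l}-\psi_l(Q),\qquad Q^{-1}=N-\bS(p)+o(1),\qquad p_l=a_l+\frac{a_l^2}h\tr\bigl(S_l(N-S(a))^{-1}\bigr)+o_*(1).
\end{equation}
Since the resolvent is now positive definite, $Q\succ0$ and $p_l\geq a_l$.

Let $(a',z')$ be admissible with $z'\leq L$, $|a-a'|_\infty\leq\delta$ and $N\simeq_\delta z'T^2$. The matrix $T^{-1}G_k(z',R(a'))T^{-1}$ is bounded by \eqref{eq:conv1}, and it inverts $z'T^2-\tilde R(a')$ up to rank $k-1$. By \eqref{eq:close} and \eqref{eq:nearinv}, it is $\simeq_\delta(N-S(a))^{-1}$. Both $\tilde R_l$ and $S_l$ have rank less than $h$. So, on the event that $N-S(a)\succeq c$ and the $o_*(1)$ terms in \eqref{eq:fixed} are at most $\delta$,
\begin{equation}\label{eq:phat}
\hat p_l(a',z')=p_l+O(\delta)+o_p(1).
\end{equation}

Next, for a bounded $Q\succeq0$, let $\cK_Q$ be the symmetric $m\times m$ matrix with entries $(mn)^{-1}\tr(\bS_lQ\bS_{l'}Q)\in[0,C/m]$. Then
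\[
(\cK_Qf)_l=\psi_l(Q\bS(f)Q),\qquad\|\cK_Q\|=\sup_{|f|^2\leq m}n^{-1}\tr[(Q\bS(f))^2].
\]
For symmetric $A$, the map $Q\mapsto\tr[(QA)^2]$ is increasing on positive semidefinite matrices. So $\|\cK_Q\|$ is increasing in $Q$. Since $G_s(z,\Theta)\preceq(z'/z)G_s(z',\Theta)$, we also have
\begin{equation}\label{eq:rhomono}
\rho(z)\leq(z'/z)^2\rho(z')\qquad\text{for }\lambda_s(\Theta)<z'<z.
\end{equation}
If $\int f_t^2dt\leq1$ and $\bar f$ is the vector of block averages of $f$, then $\int f_t\Sigma_tdt\simeq_0\bS(\bar f)$. Also $zT^2-\bS(1)\simeq_0z-\Theta$. Hence \eqref{eq:nearinv} shows that, for bounded $Q\succ0$,
\begin{equation}\label{eq:link}
\lambda_s(\Theta)+\eps/2\leq z\leq C,\quad Q^{-1}\simeq_0zT^2-\bS(1)\quad\Longrightarrow\quad\|\cK_Q\|=\rho(z)+o_p(1).
\end{equation}
We shall also use the convexity of matrix inversion:
\begin{equation}\label{eq:convex}
Q'\succeq Q+Q(Q^{-1}-Q'^{-1})Q\qquad\text{for }Q,Q'\succ0.
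\end{equation}

\medskip\noindent\textbf{Step 3}. We prove the upper bound. Taking $a=1$ gives $\hat\lambda_k\leq(1+\eta)\lambda_k(R(1))+\eta$. By \eqref{eq:strong}, this suffices when $\eta\leq\eps$ and $\lambda_k(\Theta)$ exceeds a large constant independent of $\eta$. Otherwise, by \eqref{eq:thr}, there is a point $z$ of a finite grid $\eps\mathbb N\cap[0,L]$ with
\begin{equation}\label{eq:grid}
2\eps\leq z-\bigl(\lambda_k(\Theta)\vee\lambda_*\bigr)\leq3\eps,
\end{equation}
where $L$ does not depend on $\eta$. Fix a grid point $z$. We show that $\hat\lambda_k\leq z+o_p(1)$ on the event \eqref{eq:grid}.

On this event, \eqref{eq:conv1} and \eqref{eq:close} give $\lambda_k(\bS(1)-zT^2)\leq-c_0$ w.p.a.1, for a constant $c_0>0$. With $(\cdot)_+$ denoting the positive part of a matrix, set
\[
N=zT^2+(\bS(1)-zT^2+c_0)_+,\qquad Q_0=(N-\bS(1))^{-1},\qquad\cK=\cK_{Q_0}.
\]
Then $N-zT^2$ has rank less than $k$, and $0\prec Q_0\preceq1/c_0$. By \eqref{eq:rhomono}, $\rho(z)\leq(1-\eps/L)^2$. So \eqref{eq:link} gives $\|\cK\|\leq1-\eps/L$ w.p.a.1. The bounds on $\lambda_k(\bS(1)-zT^2)$ and $\|\cK\|$ define a $\cG$-measurable event. We condition on $\cG$ and assume that it occurs.

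Choose the weights $a_l=1/(1+\psi_l(Q_0))$. The matrix $(I-\cK)^{-1}=\sum_j\cK^j$ has non-negative entries. Let $f=(I-\cK)^{-1}1$. Then $f\geq1$ and $|f|\leq C\sqrt m$, and $f=1+\cK f$ shows that $|f|_\infty\leq C$. For small $t>0$ put
\[
Q_t=\bigl(N-\bS(1+tf)-t^2\bigr)^{-1}=Q_0+tQ_0\bS(f)Q_0+O(t^2).
\]
Since $\cK f=f-1$, we have
\[
\bigl(1/a_l-\psi_l(Q_t)\bigr)^{-1}=1+t(f_l-1)+O(t^2)\leq1+tf_l
\]
if $t$ is a small enough constant. Lemma \ref{lem:upper}, applied to $Q_t$ and the covariances $a_l\bS_l$, gives
\[
S(a)\preceq Q_t^{-1}+\bS(1+tf)+o_*(1)=N-t^2+o_*(1).
\]
By \eqref{eq:close} and $T^2\preceq I$, this implies $\lambda_k(R(a))\leq z-t^2/2$ w.p.a.1. Neither $t$ nor the lower bound on $a_l$ depends on $\eta$. Hence $(a,z)$ is admissible w.p.a.1 whenever $\eta\leq\eta_0$, for a suitable $\eta_0$.

Let $(Q,p)$ satisfy \eqref{eq:fixed} for this $(a,N)$. By \eqref{eq:convex}, $Q\succeq Q_0+Q_0\bS(p-1)Q_0-o(1)$. Therefore
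\[
p_l-1\geq1-\frac1{p_l}=\psi_l(Q)-\psi_l(Q_0)\geq\bigl(\cK(p-1)\bigr)_l-o(1).
\]
Multiplying by $(I-\cK)^{-1}$ gives $p\geq1-o(1)f$. By \eqref{eq:phat} with $\delta$ arbitrarily small, $\min_l\hat p_l(a,z)\geq1-o_p(1)$. Thus $\hat\lambda_k\leq z+o_p(1)$.

\medskip\noindent\textbf{Step 4}. We prove the lower bound for any fixed $\eta\in(0,1)$. Suppose first that $\lambda_k(R(1))\geq L_1$ for a large constant $L_1$. Let $(a,z)$ be admissible, and write $G=G_k(z,R(a))$. The matrix $a_lG^{1/2}R_lG^{1/2}$ has rank less than $h$ and norm at most $1/\eta$. By \eqref{eq:strong}, its $(r+1)$-th eigenvalue is at most $C\|G\|\leq C/(\eta^2L_1)$. Hence $\hat p_l(a,z)\leq(1+\eps)a_l$ for large $L_1$ and $n$. Since $z\geq(\min_la_l)\lambda_k(R(1))$, we get $\hat\lambda_k\geq\lambda_k(R(1))/(1+\eps)$. By \eqref{eq:strong} and \eqref{eq:thr}, this suffices if $L_1$ is large.

Now suppose that $\lambda_k(R(1))<L_1$. The objective in \eqref{eq:est} is increasing in $z$, so only admissible pairs $(a',z')$ with $z'\leq L:=2L_1+1$ matter. By \eqref{eq:conv1}, all of them satisfy $\lambda_k(\tilde R(a')-z'T^2)\leq-4c_1$ for a constant $c_1>0$.

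Take a $\delta$-net of $[\eta,1]^m\times[0,L]$ in the maximum norm. It has $e^{O(m)}=e^{o(n)}$ points. So, given $\cG$, statements that hold w.o.p.\ at each point hold w.o.p.\ at all points simultaneously. Call a net point $(a,z)$ \emph{good} if $\zz_k(-zT^2)$, computed for the covariances $a_l\bS_l$, is at most $-3c_1$. For small $\delta$, Proposition \ref{prop:gauss}(a) and \eqref{eq:close} show that, w.p.a.1, every admissible $(a',z')$ with $z'\leq L$ lies within $\delta$ of a good point.

For a good point, Proposition \ref{prop:gauss}(b) provides a bounded $N=zT^2+D$, with $D\succeq0$ of rank less than $k$, such that $N-S(a)\succeq2c_1$ w.o.p. The bounds here do not depend on $\delta$. Take $(Q,p)$ from \eqref{eq:fixed}, and set $\underline p=\min_lp_l\geq\eta$ and $x=z/\underline p$. By \eqref{eq:phat}, the objective at $(a',z')$ equals $x+O(\delta)+o_p(1)$. As $\delta$ is arbitrary, it remains to show that $\lambda_k(\Theta)\vee\lambda_*\leq x+2\eps$ for all good points, w.p.a.1.

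We have $N-\underline p\,\bS(1)\succeq N-\bS(p)=Q^{-1}+o(1)\succeq c$. Hence $\lambda_k(\bS(1)-xT^2)\leq0$, and \eqref{eq:conv2} gives $\lambda_k(\Theta)\leq x+o_p(1)$.

To bound $\lambda_*$, let $(Q',p')$ satisfy \eqref{eq:fixed} for $(a,N-c_1)$. The last relation in \eqref{eq:fixed} shows that $p'\geq p-o(1)$. So $f:=p'-p+c_1/\Lambda$ has positive entries for large $n$. By \eqref{eq:convex} and $\bS(1)\preceq\Lambda$,
\[
Q'-Q\succeq Q\bigl(c_1+\bS(p'-p)\bigr)Q-o(1)\succeq Q\bS(f)Q-o(1).
\]
Applying $\psi_l$, we obtain for large $n$
\[
(\cK_Qf)_l\leq\frac1{p_l}-\frac1{p'_l}+o(1)\leq\frac{p'_l-p_l}{p_l^2}+o(1)\leq\frac{f_l}{\underline p^2}.
\]
The matrix $\cK_Q$ is symmetric with non-negative entries, so the Schur test gives $\|\cK_{\underline pQ}\|\leq1$. Finally, let
\[
Q_1=\bigl(N/\underline p+\eps T^2-\bS(1)\bigr)^{-1}\preceq\underline p\,(N-\bS(p))^{-1}=\underline pQ+o(1).
\]
Then $\|\cK_{Q_1}\|\leq1+o(1)$ and $Q_1^{-1}\simeq_0(x+\eps)T^2-\bS(1)$. Also $x+\eps\geq\lambda_s(\Theta)+\eps/2$ w.p.a.1, because $k\leq s$. By \eqref{eq:link}, $\rho(x+\eps)\leq1+o_p(1)$. Since $x\leq L/\eta$, \eqref{eq:rhomono} gives $\rho(x+2\eps)\leq1$ w.p.a.1. Thus $\lambda_*\leq x+2\eps$.\qed

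\subsubsection{Proof of Theorem \ref{thm:esd}}

By the Courant--Fischer theorem, $\|H_{q,\iota}\|\leq q\|[Z,Z]^n_1\|\leq C$ w.p.a.1. Moreover, $H_{q,\iota}$ differs by a matrix of bounded rank from $q\sum_{i\equiv\iota}\Delta^n_iZ(\Delta^n_iZ)^\top$. For a $d\times n$ matrix $A$ with columns $A_i$, put
\[
\Phi(A)=\frac1d\tr\prod_{\iota=1}^q\Bigl(q\sum_{i\equiv\iota}A_iA_i^\top\Bigr).
\]
As $d\to\infty$, we have $\hat M_q=\Phi(\Delta^nZ)+o_p(1)$. Note that $\|\nabla\Phi(A)\|_F\leq C\|A\|^{2q-1}/\sqrt d$.

Use the notation of Lemma \ref{lem:reduce} for $Z$. The $l$-th block of $\Delta^n\bar Z$ is $X_l\mathsf O^\top+h^{-1}(\Delta^m_l\bar Z)1^\top$. Define $X^\circ$ by replacing $\Delta^m_l\bar Z$ with $\bar\sigma_l\Delta^m_lW'$, where $W'$ is an independent Wiener process. Given $\cG$, the columns of $X^\circ$ are independent, with law $N(0,\bS_l/n)$ in block $l$. In particular, all moments of $\|X^\circ\|$ are bounded. We have $\E\|\Delta^n\bar Z-X^\circ\|_F^2\leq Cd/h$. With Lemma \ref{lem:reduce} this gives $\|\Delta^nZ-X^\circ\|_F=o_p(\sqrt d)$, and so $\hat M_q=\Phi(X^\circ)+o_p(1)$.

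Given $\cG$, the $q$ factors in $\Phi(X^\circ)$ are independent, and each has mean $\bS(1)+O(1/h)=[Z,Z]_1+o_p(1)$. By the Gaussian Poincar\'e inequality, the conditional variance of $\Phi(X^\circ)$ is $O(1/(nd))$. This proves the first claim.

Let $\nu_Z$ be the spectral distribution of $[Z,Z]_1$, which is supported on $[0,\Lambda]$. The criterion defining $\hat\nu$ is $o_p(1)$ at $\nu_Z$. Hence each moment of $\hat\nu-\nu_Z$ is $o_p(1)$. Passing to subsequences and applying the moment convergence theorem, we see that the L\'evy distance between $\hat\nu$ and $\nu_Z$ is $o_p(1)$. Finally, $[Y,Y]_1-[Z,Z]_1$ has rank at most $2r$, so the two spectral distribution functions differ by at most $2r/d$.\qed

\subsubsection{Proof of Proposition \ref{prop:impossible}}

Let $v$ be $\mathcal F_0$-measurable and uniform on the unit sphere. Let $Z$ have the constant spot covariance $I+\theta vv^\top$, and let $A$ be the matrix of its first $n/2$ increments. Using an independent $\mathcal F_0$-measurable randomization, draw $v'$ from the conditional law of $v$ given $A$. Let $Z'$ equal $Z$ on $[0,1/2]$ and have spot covariance $I+\theta v'v'^\top$ afterwards. Since $(A,v)$ and $(A,v')$ have the same law, so do $\Delta^nZ$ and $\Delta^nZ'$. Moreover,
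\[
\lambda_1([Z',Z']_1)=1+\theta(1+|v^\top v'|)/2.
\]
It remains to bound $|v^\top v'|$ away from $1$. Let $P_0$ be the law under which $A$ has i.i.d.\ $N(0,1/n)$ entries independent of $v$, and $v'$ is drawn from $A$ by the same kernel. Then
\[
\frac{dP}{dP_0}(v,A,v')\leq\exp\Bigl(\frac{\theta n|A^\top v|^2}{2(1+\theta)}\Bigr).
\]
Under $P$, $n|A^\top v|^2/(1+\theta)$ is $\chi^2_{n/2}$, so the density is at most $e^{\theta n/2}$ w.p.a.1. Under $P_0$, $1-(v^\top v')^2$ has the $\mathrm{Beta}((n-1)/2,1/2)$ law, which stochastically dominates $\mathrm{Beta}((n-1)/2,1)$. Therefore
\[
P\bigl(1-(v^\top v')^2\leq e^{-2\theta}\bigr)\leq o(1)+e^{\theta n/2}e^{-\theta(n-1)}\to0.
\]
This completes the proof.\qed

\appendix

\section*{Appendix}

\section{Additional proofs}

\subsection{Proof of Proposition \ref{prop:sde}}

Set $H=1/\Lambda$, $\kappa_j(t)=t^{H_j-1/2}$ and $[t]=\lfloor mt\rfloor/m$, and fix a large $q$. Let $\|\cdot\|_q$ denote the $L^q$ norm. For a non-random kernel $\kappa$, the Burkholder--Davis--Gundy and Minkowski inequalities give
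\begin{equation}\label{eq:bdg}
\Bigl\|\int_0^t\kappa(s)\{\phi_sds+\varphi_s^\top dW_s\}\Bigr\|_q^2\leq C\int_0^t\kappa(s)^2\bigl\||\phi_s|+|\varphi_s|\bigr\|_q^2ds.
\end{equation}
If a bounded $e\geq0$ satisfies $e(t)\leq a+C\int_0^{t'}(t'-s)^{2H-1}e(s)ds$ for all $t$, with some $t'\leq t$, then $e\leq Ca$. This follows by applying H\"older's inequality and then Gronwall's lemma to a large power of $e$. Together with \eqref{eq:bdg} and the bound on the row sums of $(L_{jj'})$, it yields $\sup_{j,t}\|V^j_t\|_q\leq C$. Since $\kappa_j$ is non-increasing,
\begin{equation}\label{eq:kernel}
\int_0^1\{\kappa_j(s)-\kappa_j(s+u)\}^2ds\leq\int_0^u\kappa_j(s)^2ds\leq Cu^{2H},\qquad u\in[0,1].
\end{equation}
Hence $\|V^j_t-V^j_s\|_q\leq C|t-s|^H$.

Define the Euler scheme
\[
\bar V^j_t=V^j_0+\int_0^{[t]}\kappa_j([t]-[s])\{\alpha_j(\bar V_s)ds+\varsigma_j(\bar V_s)^\top dW_s\}.
\]
Then $\bar V_{l/m}$ is a function of $V_0,W_{1/m},\dots,W_{l/m}$. By \eqref{eq:bdg} and \eqref{eq:kernel}, $e(t)=\max_j\|V^j_t-\bar V^j_t\|_q^2$ satisfies
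\[
e(t)\leq Cm^{-2H}+C\int_0^{[t]}([t]-s)^{2H-1}e(s)ds.
\]
So $e\leq Cm^{-2H}$. Kolmogorov's continuity criterion on each block and a union bound now give
\[
\Bigl\|\max_l\sup_{t\in I_l}|V_t-\bar V_{(l-1)/m}|_\infty\Bigr\|_q\leq C(mn^\Lambda)^{1/q}m^{-H},
\]
which tends to $0$ for large $q$. Thus \ref{ass:C} holds with $\bar b_l$ and $\bar\sigma_l$ equal to the values of $b$ and $\sigma$ at $((l-1)/m,\bar V_{(l-1)/m})$.\qed

\subsection{Proof of Proposition \ref{prop:jump}}

Set $u=n^{-\varpi}$. The components of $Y$ have bounded drift and volatility, so all entries of $\Delta^nY$ have modulus at most $u/2$ w.p.a.1. If $|x|\leq u/2$, then $|(x+y)1\{|x+y|\leq u\}-x|\leq2(|y|\wedge u)$. Also, $|\delta_j|\wedge u\leq u^{1-\alpha}\gamma_j^\alpha$. So the $(j,i)$ entry of $\Delta'-\Delta^nY$ has modulus at most $2u^{1-\alpha}\pi_{ji}$, where
\[
\pi_{ji}=\int_{(i-1)/n}^{i/n}\int\gamma_j(x)^\alpha\mu(dt,dx).
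\]
Each row sum and each column sum of $(\pi_{ji})$ is a Poisson integral with integrand in $[0,\Lambda]$ and mean at most $\Lambda^2$. It therefore has a bounded exponential moment, and the largest of these sums is $O_p(\log n)$. The Schur test gives $\|\Delta'-\Delta^nY\|=O_p(u^{1-\alpha}\log n)=o_p(1)$.

Thus $\Delta'=\beta\Delta^nF+\{\Delta^nZ+o_p(1)\}$. The proofs of Theorems \ref{thm:main}, \ref{thm:est} and \ref{thm:esd} use $\Delta^nZ$ only through Lemma \ref{lem:reduce}, which is unaffected by such a perturbation.\qed

\end{document}
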